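# Varieties attached to a positive braid and the converse of the cross-section theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction and statement of results

**0.1.** Fix a connected reductive group $G$ over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$, and a Borel subgroup $B=TU$ with maximal torus $T$ and unipotent radical $U$. As in Lusztig's paper [L], two situations are treated together, distinguished by an integer $q$.

($q=1$) $G$ is the identity component of a reductive group, $D$ is a component of that group, and $d\in D$ normalizes $B$ and $T$. Put $\pi(x)=dxd^{-1}$ and $\Gamma=G$.

($q>1$) $\mathbf k=\bar{\mathbb F}_q$, and $\pi=F$ is the Frobenius map of an $\mathbb F_q$-structure, preserving $B$ and $T$. Put $\Gamma=G^F$.

Let $W$ be the Weyl group, with simple reflections $s_i$, simple roots $\alpha_i$ and root subgroups $U_i=\{x_i(a)\}$ ($i\in I$). Choose representatives $\dot s_i$ satisfying the braid relations. Let $\mathbf B^+$ be the braid monoid and $w\mapsto\hat w$ the canonical section. The automorphisms of $I$, $W$, $\mathbf B^+$ and the root system induced by $\pi$ are denoted by $\bullet$.

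For $\beta=\hat s_{i_1}\cdots\hat s_{i_l}$ put
$$H(\beta)=Bs_{i_1}B\times_B\cdots\times_BBs_{i_l}B,$$
and let $m:H(\beta)\to G$ be the product map. Let $\tilde H(\beta)$, $Z(\beta)$, $Z'(\beta)$ be the images in $H(\beta)$ of
$$\prod_rU\dot s_{i_r}U,\qquad \prod_rU_{i_r}\dot s_{i_r}T,\qquad \prod_rT\dot s_{i_r}U_{i_r}.$$
For $\beta=1$ the four varieties are $B,U,T,T$. For $\beta=\hat w$, the map $m$ identifies them with $BwB$, $U\dot wU$, $U^w\dot wT$, $T\dot wU^{w^{-1}}$, where $U^w=U\cap\dot wU^-\dot w^{-1}$. In general they depend only on $\beta$ (see [De], [HL, 2.9]).

The group $B$ acts on $H(\beta)$ by $b*\xi=b\xi\pi(b)^{-1}$. Put
$$Y=G\times H(\beta)\quad(q=1),\qquad Y=\{(g,\xi)\in G\times H(\beta);\ g^{-1}F(g)=m(\xi)\}\quad(q>1),$$
with $B$ acting by $(g,\xi)\mapsto(gb^{-1},b*\xi)$. Define
$$\mathbf X_\beta=Y/B,\qquad \tilde{\mathbf X}_\beta=\{(g,\xi)\in Y;\ \xi\in\tilde H(\beta)\}/U.$$
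The group $\Gamma$ acts on both by left multiplication on $g$. For $\beta=\hat w$ these are the varieties $\mathfrak B_w,\tilde{\mathfrak B}_w$ ($q=1$) and $X_w,\tilde X_w$ ($q>1$) of [L]. Let $T_\beta=\{t\in T;\ \dot w^{-1}t\dot w=\pi(t)\}$, where $w$ is the image of $\beta$ in $W$.

Put $\beta^{(n)}=\beta\beta^\bullet\cdots\beta^{\bullet^{n-1}}$. Objects attached to $\beta^{(n)}$ are always formed with $\pi^n$ in place of $\pi$. We call $\beta$ **full** if some $\beta^{(n)}$ is divisible by $\hat w_0$, where $w_0$ is the longest element of $W$.

**0.2.** Let $w$ be $\bullet$-elliptic and of minimal length in its class, with $G$ semisimple if $q=1$. By [L, 0.3], $\Gamma$ acts freely on $\tilde{\mathbf X}_{\hat w}$, and $\mathfrak B_w,\tilde{\mathfrak B}_w$ are affine. By [L, 0.4], in untwisted classical types the orbit space is an affine space; for $q>1$ this is up to quasi-isomorphism, that is, after inverting Frobenius maps.

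He and Lusztig [HL] extended the last result to all types by proving a cross-section theorem. In our notation it says that
$$\Xi_\beta:U\times Z(\beta)\to H(\beta),\qquad(u,z)\mapsto u*z,$$
is bijective for $\beta=\hat w$. (They work inside $\tilde H(\beta)$. This is equivalent when $T_\beta$ is finite, since then every $T$-orbit in $H(\beta)$ meets $\tilde H(\beta)$.)

Their argument rests on the fullness of $\hat w$, a condition used earlier by Bonnafé and Rouquier [BR] to prove that $X_w$ is affine. Malten [M] proved the cross-section theorem for all full $\hat w$, as well as a version with a Levi factor. Further sufficient conditions are due to Duan [D1], [D2] and to Nie, Tan and Yu [NTY]. All the varieties $X_w$ are now known to be affine [BHL]. An example of Spaltenstein [HL, 0.4] shows that the cross-section theorem needs some hypothesis, and [M, Example 1.16] asserts that fullness is not a necessary one.

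The purpose of this paper is to prove necessity, in the cases listed in 0.4 and 0.5. We begin with the direct statement.

**Theorem 0.3.** *Let $\beta\in\mathbf B^+$ be full, of length $l$.*

(a) *$\Xi_\beta$ is bijective. The map $U\times Z'(\beta)\to H(\beta)$, $(u,z)\mapsto u*z$, is an isomorphism of varieties.*

(b) *$\Gamma$ acts freely on $\tilde{\mathbf X}_\beta$. Its isotropy groups on $\mathbf X_\beta$ are $G$-conjugate to subgroups of $T_\beta$.*

(c) *$\mathbf X_\beta$ and $\tilde{\mathbf X}_\beta$ are affine.*

(d) *$\Gamma\backslash\tilde{\mathbf X}_\beta$ is isomorphic to $\mathbf k^l$ as a variety. If $T_\beta$ is finite, then $\Gamma\backslash\mathbf X_\beta\cong T_\beta\backslash\mathbf k^l$ for a diagonal action of the group scheme $T_\beta$.*

The proof is a variant of that in [HL]. The use of $Z'(\beta)$ replaces the quasi-isomorphism of [L] and [HL] by an isomorphism.

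Our main result is the converse. Call $p$ *small* if $p=2$ and $G$ is not simply laced, or if $p=3$ and $G$ has a factor of type $G_2$.

**Theorem 0.4.** *Assume one of the following:*

(i) *$q>1$ and $p$ is not small;*

(ii) *$q=1$, $G$ is almost simple of type $A$, and $\bullet=1$;*

(iii) *$G$ is almost simple of type $B_2$ or $G_2$.*

*Then for any $\beta\in\mathbf B^+$, the map $\Xi_\beta$ is injective if and only if it is bijective, if and only if $\beta$ is full.*

If powers of $\beta$ are taken into account, no restriction is needed for the cross-section. In the simply laced case fullness also characterizes the conclusions of [L, 0.3].

**Theorem 0.5.** *Let $G,q,p$ be arbitrary, and let $\beta\in\mathbf B^+$.*

(a) *$\beta$ is full if and only if $\Xi_{\beta^{(n)}}$ is injective for all $n\in[1,|I|]$.*

(b) *Let $G$ be simply laced. Then $\beta$ is full if and only if, for all $n\in[1,|I|]$, the isotropy groups on $\mathbf X_{\beta^{(n)}}$ contain no unipotent element $\ne1$.*

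(c) *Let $G$ be simply laced and $q=1$. Then $\beta$ is full if and only if $\mathbf X_{\beta^{(n)}}$ is affine for all $n\in[1,|I|]$.*

For $q>1$, the condition in (b) says that $G^{F^n}$ acts freely on $\tilde{\mathbf X}_{\beta^{(n)}}$. Part (b) fails in type $C_2$ (see 5.2). One might hope that $n=1$ suffices in (b) and (c). The next result disproves this.

**Theorem 0.6.** *Let $q=1$, $G=D=SL_7$, $d=1$, and $w^{-1}=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2$. Then $\Xi_{\hat w}$ is not injective, so $\hat w$ is not full. Nevertheless $\tilde{\mathfrak B}_w$ is $G$-equivariantly isomorphic to $G\times\mathbf k^{12}$.*

Here $w^{-1}$ is the element of [M, Example 1.16]. The first assertion shows that the cross-section claimed there does not exist. The second shows that the conclusions of [L, 0.3, 0.4] can hold without fullness.

**0.7.** We have not proved Theorem 0.4 outside the cases (i)–(iii); in the remaining cases we obtain only 0.5(a). Nor do we give a criterion for freeness for a single braid.

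**0.8.** *Notation.* $\mathcal L(\beta)$ (resp. $\mathcal R(\beta)$) is the set of $i\in I$ such that $\hat s_i$ is a left (resp. right) divisor of $\beta$. We write $\mathcal L(w),\mathcal R(w)$ when $\beta=\hat w$. For $J\subset I$, $W_J$ is the corresponding parabolic subgroup. The homomorphism $\chi_i:U\to\mathbf k$ sends $x_i(a)$ to $a$ and is trivial on the other root subgroups.

## 1. Chains

**1.1.** We use the following standard facts [BS]. The monoid $\mathbf B^+$ is cancellative and has least common multiples on each side. The left divisors of $\hat w$ are the $\hat y$ with $l(y)+l(y^{-1}w)=l(w)$, and similarly on the right. For $J\subset I$, the set $\{\hat w;\ w\in W_J\}$ is closed under least common multiples. A braid having $\hat w_0$ as a factor is divisible by it on both sides.

**1.2.** Let $\emptyset\ne J\subset I$. A *step* $J\xrightarrow{w}J'$ consists of $h\in I-J$ and $w\in W_{J\cup\{h\}}$ such that
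$$\mathcal L(w)=\{h\},\qquad J'=(J\cup\{h\})-\mathcal R(w).$$
Since $w$ is neither $1$ nor the longest element of $W_{J\cup\{h\}}$, we have $1\le|J'|\le|J|$. A *chain for $\beta$ from $J_0$ to $J_k$* is a sequence of steps $J_0\xrightarrow{w_1}\cdots\xrightarrow{w_k}J_k$ ($k\geq0$) with $\beta=\hat w_1\cdots\hat w_k$. We show:

(a) *If $J\cap\mathcal L(\beta)=\emptyset$, there is a chain for $\beta$ starting at $J$.*

(b) *If there is a chain for $\beta$ from $J$ to $J'$, and $J\cap\mathcal R(\gamma)=\emptyset$, then $J'\cap\mathcal R(\gamma\beta)=\emptyset$.*

(c) *If there is a chain for $\beta$ from $J$ to $J'$, and $\emptyset\ne A\subset J$, there is a chain for $\beta$ from $A$ to a subset of $J'$.*

We prove (a) by induction on the length of $\beta$; we may assume $\beta\ne1$. Take $h\in\mathcal L(\beta)$, and write $\beta=\hat w\beta'$ with $w\in W_{J\cup\{h\}}$ as long as possible. Then $\mathcal L(w)=\{h\}$, so we have a step $J\xrightarrow{w}J'$. By maximality $J'\cap\mathcal L(\beta')=\emptyset$, and the induction hypothesis applies to $\beta'$.

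For (b) and (c) it is enough to treat one step $J\xrightarrow{w}J'$.

In (b), suppose that $j\in J'\cap\mathcal R(\gamma\hat w)$. The least common left multiple of $\hat w$ and $\hat s_j$ is $\hat y\hat w$, where $1\ne y\in W_{J\cup\{h\}}$ and $l(yw)=l(y)+l(w)$. By cancellation $\hat y$ is a right divisor of $\gamma$, so $\mathcal R(y)=\{h\}$. As $h\in\mathcal L(w)$, this contradicts the additivity of lengths.

In (c), apply (a) to $\hat w$ and $A$. The resulting chain ends at a subset of $J\cup\{h\}$. By (b) with $\gamma=1$, this subset does not meet $\mathcal R(w)$.

For singletons, (a) is close to part (i) of the main Lemma of [M], which is stated in terms of roots.

**1.3.** *Cyclic shift* is the equivalence relation on $\mathbf B^+$ generated by $\gamma\gamma'\sim\gamma'\gamma^\bullet$. If $\beta=\gamma\gamma'$ and $\beta'=\gamma'\gamma^\bullet$, then $\beta'^{(n)}$ is a cyclic shift of $\beta^{(n)}$ relative to $\bullet^n$. Moreover $\beta'^{(n)}$ is a factor of $\beta^{(n+1)}$, and $(\beta^{(n)})^\bullet$ is a factor of $\beta'^{(n+1)}$. Hence fullness is invariant under cyclic shift.

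**Proposition 1.4.** *Suppose that $\beta$ is not full. After replacing $\beta$ by a cyclic shift, there is a nonempty set $K\subset I-\mathcal L(\beta)$ with the following properties.*

(a) *For each $i\in K$ there are $j\in K$ and a chain for $\beta$ from $\{i\}$ to $\{j^\bullet\}$.*

(b) *For some $i\in K$ and some $n\in[1,|K|]$, there is a chain for $\beta^{(n)}$ from $\{i\}$ to $\{i^{\bullet^n}\}$.*

(c) *For some nonempty $J\subset K$, there is a chain for $\beta$ from $J$ to $J^\bullet$.*

The choice of the shift is a form of the cycling procedure of [EM]. Put $\beta^{[n]}=\beta^{\bullet^{-n}}\cdots\beta^{\bullet^{-1}}$. Among the $y\in W$ such that $\hat y$ is a right divisor of some $\beta^{[n]}$, there is by 1.1 a greatest one, $y_\beta$. Choose $\beta$ in its class so that $l(y_\beta)$ is maximal.

Since $\beta$ is not full, $y_\beta\ne w_0$, so $K=I-\mathcal R(y_\beta)$ is nonempty. It consists of the $i$ which lie in no $\mathcal R(\beta^{[n]})$.

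Suppose that $\beta=\hat s_i\gamma$ with $i\in K$, and put $\beta'=\gamma\hat s_{i^\bullet}$. Then $\beta^{[n]}\hat s_i$ is a right divisor of $\beta'^{[n+1]}$. Hence so is the lift of $y_\beta s_i$, for large $n$. This gives $l(y_{\beta'})>l(y_\beta)$, a contradiction. Thus $K\cap\mathcal L(\beta)=\emptyset$.

By 1.2(a) there is a chain for $\beta$ from $K$ to some $K'$. By 1.2(b), $K'$ does not meet $\mathcal R(\beta^{[n]}\beta)=\mathcal R(\beta^{[n+1]})^\bullet$ for any $n$. Hence $K'\subset K^\bullet$, and (a) follows from 1.2(c).

By (a) there is a sequence $i_0,i_1,\dots,i_n=i_0$ in $K$, with $1\le n\le|K|$, and chains for $\beta$ from $\{i_r\}$ to $\{i_{r+1}^\bullet\}$. Apply $\bullet^r$ to the $r$-th chain and concatenate. This gives (b).

Finally, let $J\subset K$ be a minimal nonempty set admitting a chain for $\beta$ from $J$ to $J_1^\bullet$ for some $J_1\subset J$. By 1.2(c) the set $J_1$ has the same property, so $J_1=J$. This proves (c).

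## 2. The maps $\phi_z$

**2.1.** Multiplication gives isomorphisms $Z(\beta)\times U\to H(\beta)$ and $U\times Z'(\beta)\to H(\beta)$. Define $\zeta,\zeta':H(\beta)\to U$ by $\xi\in Z(\beta)\zeta(\xi)$ and $\xi\in\zeta'(\xi)Z'(\beta)$. We write the concatenation $H(\beta)\times H(\beta')\to H(\beta\beta')$ as a product. Then $Z(\beta)Z(\beta')=Z(\beta\beta')$, and similarly for $Z'$.

For $u\in U$ and $z\in Z(\beta)$ write
$$uz=(u\cdot z)\,\phi_z(u),\qquad u\cdot z\in Z(\beta),\quad\phi_z(u)\in U.$$
We have $\phi_z(1)=1$, $\phi_t(u)=t^{-1}ut$ for $t\in T=Z(1)$, and

(a) $\phi_z(uu')=\phi_{u'\cdot z}(u)\phi_z(u')$, $\quad\phi_{zz'}=\phi_{z'}\phi_z$, $\quad\phi_{\pi(z)}\pi=\pi\phi_z$.

For $v\in U$, we have $u*(zv)\in Z(\beta)$ exactly when $\phi_z(u)v=\pi(u)$. Hence:

(b) *The fibre of $\Xi_\beta$ over $zv$ is in bijection with $\{u\in U;\ \phi_z(u)^{-1}\pi(u)=v\}$.*

(c) *$\Xi_\beta$ fails to be injective if and only if $\phi_z(u)=\pi(u)$ for some $z\in Z(\beta)$ and some $u\ne1$.*

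From the definitions, the isotropy group in $\Gamma$ of the point of $\mathbf X_\beta$ represented by $(g,\xi)$ is $g\,\mathrm{Stab}_B(\xi)\,g^{-1}$. For $\tilde{\mathbf X}_\beta$ it is $g\,\mathrm{Stab}_U(\xi)\,g^{-1}$. Every $\xi$ occurs in some $(g,\xi)\in Y$, by Lang's theorem if $q>1$.

**2.2.** *Each of the following properties of $\beta$ is invariant under cyclic shift: $\Xi_\beta$ is not injective; some $\mathrm{Stab}_U(\xi)$ is nontrivial; some $\mathrm{Stab}_U(\xi)$ has positive dimension.*

Let $\beta=\gamma\gamma'$. Suppose that $\phi_{zz'}(u)=\pi(u)\ne1$, with $z\in Z(\gamma)$ and $z'\in Z(\gamma')$. Then $u'=\phi_z(u)$ satisfies $u'\ne1$ and $\phi_{z'\pi(z)}(u')=\pi(u')$.

Suppose that $u\in U$ fixes $\xi\xi'$, with $\xi\in H(\gamma)$ and $\xi'\in H(\gamma')$. Then $u\xi=\xi u'$ and $u'\xi'=\xi'\pi(u)$, where $u'=m(\xi)^{-1}u\,m(\xi)$ lies in $B$, hence in $U$. So $u'$ fixes $\xi'\pi(\xi)$.

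Thus each property passes from $\beta$ to $\gamma'\gamma^\bullet$. A second shift leads to $\beta^\bullet$, from which we return to $\beta$ by the bijection $\pi^{-1}$.

**2.3.** Let $\bar T=\mathbf k^I$. An element $t\in\bar T$ acts on $U$ as the endomorphism which multiplies the parameter of the root subgroup of $\gamma=\sum n_i\alpha_i$ by $t^\gamma=\prod t_i^{n_i}$. This action is a morphism $\bar T\times U\to U$. If all $t_i\ne0$, then $t$ acts as conjugation by an element of $T$. Hence by 2.1(a):

(a) *If $z_r\in Z(\beta_r)$ and $t^{(r)}\in(\mathbf k^*)^I$, then $t^{(k)}\phi_{z_k}\cdots t^{(1)}\phi_{z_1}=\phi_z$ for some $z\in Z(\beta_1\cdots\beta_k)$.*

Our method is to solve the equation in 2.1(c) with degenerate elements of $\bar T$ inserted, and then to deform. We use the following consequence of Krull's theorem and the theorem on the dimension of fibres.

(b) *Let $V\subset\mathbf k^M\times\mathbf k^r$ be defined by $M$ equations. If $v\in V$ is isolated in its fibre over $\mathbf k^r$, then any irreducible component of $V$ through $v$ dominates $\mathbf k^r$.*

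**Lemma 2.4.** *Suppose that there is a chain for $\beta$ from $\{i\}$ to $\{j\}$.*

(a) *The function $(z,a)\mapsto\chi_j\phi_z(x_i(a))$ on $Z(\beta)\times\mathbf k$ is not identically zero.*

(b) *If $p$ is not small, its derivative with respect to $a$ at $a=0$ is not identically zero.*

The case $\beta=1$ is clear. Consider a single step, so that $\beta=\hat w$, $w\in W_{\{h,i\}}$ and $\mathcal L(w)=\{h\}$. Then $\gamma=w(\alpha_j)$ is a positive root in the span of $\alpha_h,\alpha_i$. Put $f(u,z)=\chi_j\phi_z(u)$. By 2.1(a), $U$ acts on $Z(\beta)\times\mathbf k$ by
$$u:(z,c)\mapsto(u\cdot z,\ c+f(u,z)).$$
Let $N$ be the subgroup of $U$ fixing the function $c$. Let $\mathfrak n$ be the Lie subalgebra of $\mathrm{Lie}\,U$ annihilating $c$.

Since $U_h\subset U^w$, we have $U_hZ(\beta)=Z(\beta)$. Hence $U_h\subset N$ and $\mathrm{Lie}\,U_h\subset\mathfrak n$. On the root subgroup $U_\gamma$ we have $\phi_{\dot w}(u)=\dot w^{-1}u\dot w\in U_j$. Hence $U_\gamma\not\subset N$ and $\mathrm{Lie}\,U_\gamma\not\subset\mathfrak n$.

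Now $U_\gamma$ lies in the group generated by $U_h$ and $U_i$, so $U_i\not\subset N$. This is (a). If $p$ is not small, the structure constants of $\mathrm{Lie}\,U$ are nonzero, so $\mathrm{Lie}\,U_\gamma$ lies in the Lie algebra generated by $\mathrm{Lie}\,U_h$ and $\mathrm{Lie}\,U_i$. This gives (b).

It remains to show that (a) for $(\beta,i,j)$ and for $(\beta',j,j')$ implies (a) for $(\beta\beta',i,j')$, and similarly for (b). If (a) fails for $(\beta\beta',i,j')$, then by 2.3(a)
$$\chi_{j'}\phi_{z'}\,t\,\phi_z(x_i(a))=0$$
for all $z,z',a$ and all $t\in(\mathbf k^*)^I$. By density this holds for all $t\in\bar T$. Take $t$ with all coordinates zero except $t_j$, so that $t(u)=x_j(t_j\chi_j(u))$. We obtain a contradiction. The same argument applies to the derivative at $a=0$.

## 3. Proof of Theorem 0.3

**3.1.** We prove (a). Write $Z=Z(\beta)$ and $Z'=Z'(\beta)$. Choose $n$ such that $\hat w_0$ divides $\beta^{(n)}$. Since $UZ(\hat w_0)=Z(\hat w_0)$ and $Z'(\hat w_0)U=Z'(\hat w_0)$, we have
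$$\zeta(u\eta)=\zeta(\eta),\qquad\zeta'(\eta u)=\zeta'(\eta)\qquad(\eta\in H(\beta^{(n)}),\ u\in U).$$
For arbitrary braids we also have $\zeta(\xi\xi')=\zeta(\zeta(\xi)\xi')$ and $\zeta'(\xi\xi')=\zeta'(\xi\zeta'(\xi'))$.

Fix $\xi\in H(\beta)$ and put $\xi_n=\xi\pi(\xi)\cdots\pi^{n-1}(\xi)$.

We have $u*\xi\in Z$ if and only if $u$ is fixed by the map $f(u)=\pi^{-1}\zeta(u\xi)$. The iterate $f^n(u)=\pi^{-n}\zeta(u\xi_n)$ is constant, so $f$ has exactly one fixed point. Thus $\Xi_\beta$ is bijective.

Similarly, $u^{-1}*\xi\in Z'$ if and only if $u$ is fixed by $f'(u)=\zeta'(\xi\pi(u))$. The iterate $f'^n(u)=\zeta'(\xi_n\pi^n(u))$ is constant, so the unique fixed point is $\zeta'(\xi_n)$. No inverse of $\pi$ occurs here, so this is a morphism in $\xi$. This proves (a).

**3.2.** Put $\tilde Z'=Z'\cap\tilde H(\beta)$; its coordinates in the groups $U_{i_r}$ identify it with $\mathbf k^l$. Let $Y'$ and $\tilde Y'$ be the closed subvarieties of $Y$ defined by $\xi\in Z'$ and $\xi\in\tilde Z'$. They are affine, and by (a)
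$$\tilde{\mathbf X}_\beta\cong\tilde Y',\qquad\mathbf X_\beta\cong Y'/T.$$
The torus acts freely on $Y'$, with closed orbits, so (c) follows.

The projection $\tilde Y'\to\tilde Z'$ is a principal $\Gamma$-bundle: it is trivial if $q=1$, and a pull-back of the Lang map if $q>1$. This proves the first assertions of (b) and (d). Similarly $\Gamma\backslash Y'=Z'$.

Define $\tau:Z'\to T$ by $z\in\tilde Z'\tau(z)$. Then $\tau(t*z)=\tau(z)\,\dot w^{-1}t\dot w\,\pi(t)^{-1}$. If $ut\in B$ fixes $z\in Z'$, then $u=1$ by (a), and so $t\in T_\beta$. This proves (b).

If $T_\beta$ is finite, then $t\mapsto\dot w^{-1}t\dot w\,\pi(t)^{-1}$ is an isogeny with kernel $T_\beta$. Hence $\Gamma\backslash\mathbf X_\beta=T\backslash Z'=T_\beta\backslash\tilde Z'$, and $T_\beta$ acts diagonally in the coordinates of $\tilde Z'$. This proves (d).

## 4. Proof of Theorems 0.4 and 0.5

**4.1.** If $\beta$ is full, so is every $\beta^{(n)}$, and Theorem 0.3 gives all the required properties. So we assume that $\beta$ is not full. By 1.3 and 2.2 we may assume that $\beta$ is as in Proposition 1.4.

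**4.2.** We show:

(a) *If there is a chain for $\beta$ from $\{i\}$ to $\{i^\bullet\}$, then $\Xi_\beta$ is not injective.*

By 2.4(a) there are $z$ and $a$ with $c=\chi_{i^\bullet}\phi_z(x_i(a))\ne0$; necessarily $a\ne0$. Let
$$V=\{(u,t)\in U\times\bar T;\ \chi_i(u)=a,\ t(\phi_z(u))=\pi(u)\}.$$
It is defined by $\dim U+1$ equations. Project it to the coordinates $t_j$ with $j\ne i^\bullet$.

In the fibre over $0$ we have $\pi(u)\in U_{i^\bullet}$. Hence $u=x_i(a)$ and $t_{i^\bullet}=\chi_{i^\bullet}(\pi(u))/c\ne0$. So this fibre is a single point. By 2.3(b), $V$ contains a point with all $t_j\ne0$. Now (a) follows from 2.3(a) and 2.1(c).

Applying (a) to $\beta^{(n)}$ and $\pi^n$, with $n$ as in 1.4(b), we obtain **0.5(a)**.

In case 0.4(iii) we have $\bullet=1$. If $\beta\ne1$, then $|K|=1$, so $n=1$. If $\beta=1$, then (a) applies to the empty chain. This proves **0.4 in case (iii)**.

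**4.3.** We prove **0.5(b) and (c)**. Replacing $\beta,\pi$ by $\beta^{(n)},\pi^n$, we may assume that there is a chain for $\beta$ from $\{i\}$ to $\{i^\bullet\}$. As $G$ is simply laced, each step $\{j\}\xrightarrow{w}\{j'\}$ is of one of two kinds.

- $w=s_h$ and $j'=j$. Take a nontrivial element $\eta$ of the root subgroup of $-\alpha_h$. It lies in $Bs_hB$ and centralizes $U_j$.
- $w=s_hs_j$ with $h,j$ adjacent, and $j'=h$. Then $w(\alpha_{j'})=\alpha_j$. Take $\eta=\dot w$.

In both cases $\eta\in H(\hat w)$ and $\eta^{-1}U_j\eta=U_{j'}$. The concatenation $\xi$ of these elements satisfies $x_i(a)\xi=\xi x_{i^\bullet}(ca)$ for all $a$, with $c\ne0$. After multiplying $\xi$ on the right by a suitable element of $T$, we have $x_i(1)*\xi=\xi$. This proves (b).

If $q=1$, the whole of $U_i$ then fixes $\xi$. The set $H_1=\{\xi\in H(\beta);\ \dim\mathrm{Stab}_U(\xi)>0\}$ is thus nonempty, and it is closed and $B$-stable. Hence $(G\times H_1)/B$ contains a closed $G$-orbit of $\mathbf X_\beta$. The isotropy groups on this orbit have a normal unipotent subgroup of positive dimension. But an orbit of a reductive group is affine only if the identity component of its isotropy group is reductive [R]. So $\mathbf X_\beta$ is not affine, which proves (c).

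**4.4.** We prove **0.4 in case (i)**. For $i,j\in I$ let $\mu_{ij}(z)$ be the derivative at $a=0$ of $\chi_{j^\bullet}\phi_z(x_i(a))$. Draw an arrow $i\to j$ if $\mu_{ij}$ is not the zero function on $Z(\beta)$. By 1.4(a) and 2.4(b), this graph has an oriented cycle.

Choose a shortest one, with vertex set $J$ and successor map $\sigma:J\to J$. The only arrows between vertices of $J$ are then the arrows $i\to\sigma(i)$. Since $Z(\beta)$ is irreducible, we can fix $z$ with $\mu_{i,\sigma(i)}(z)\ne0$ for all $i\in J$.

Write elements of $U$ as products over the positive roots in a fixed order, and let $u_\gamma$ be the resulting coordinates. The comorphism of $F$ maps $\mathbf k[U]$ isomorphically onto the ring of $q$-th powers. Hence $u_{\gamma^\bullet}\circ F=y_\gamma^q$, where $y=(y_\gamma)$ is another coordinate system on $U$. Since $F(x_\gamma(a))=x_{\gamma^\bullet}(c_\gamma a^q)$ with $c_\gamma\neq0$, the root subgroup $U_\gamma$ is the $y_\gamma$-axis, and $y_\gamma$ is linear on it.

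Let $f_\gamma(y)$ be the polynomial $u_{\gamma^\bullet}\circ\phi_z$. It has no constant term. The equation $F(u)=t(\phi_z(u))$ reads
$$y_\gamma^q=t^{\gamma^\bullet}f_\gamma(y)\qquad(\gamma>0).$$
Substitute $y=\epsilon\eta$ and $t_{j^\bullet}=\epsilon^{q-1}\tau_j$. For $\epsilon\ne0$ the system becomes
$$\eta_\gamma^q=\epsilon^{(q-1)(\mathrm{ht}\,\gamma-1)}\,\tau^\gamma\,\epsilon^{-1}f_\gamma(\epsilon\eta)\qquad(\gamma>0).\tag{a}$$
These equations are polynomial in $(\eta,\epsilon,\tau)$. They define a variety $V$ over the affine space with coordinates $(\epsilon,\tau)$.

Consider the fibre where $\epsilon=0$, $\tau_j=1$ for $j\in J$, and $\tau_j=0$ for $j\notin J$. As $q>1$, the equations (a) force $\eta_\gamma=0$ unless $\gamma=\alpha_j$ with $j\in J$. The remaining equations are
$$\eta_{\alpha_{\sigma(i)}}^q=c_i\,\eta_{\alpha_i}\qquad(i\in J),$$
with all $c_i\ne0$. Elimination leaves one equation $\eta_{\alpha_i}^{q^{|J|}}=c\,\eta_{\alpha_i}$ with $c\ne0$. So the fibre is finite and contains a point with $\eta\ne0$.

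By 2.3(b), $V$ contains a point with $\eta\ne0$, $\epsilon\ne0$ and all $\tau_j\ne0$. It gives $u\ne1$ and $t\in(\mathbf k^*)^I$ with $t(\phi_z(u))=F(u)$. By 2.3(a) and 2.1(c), $\Xi_\beta$ is not injective.

**4.5.** For $q=1$ the rescaling in 4.4 is not available. We use the following statement instead.

(a) *Let $q=1$ and let $\Xi_\beta$ be injective. Let $\beta=\beta_1\cdots\beta_k$ with $k\ge1$, and let $z_r\in Z(\beta_r)$. For $\mathbf t=(t^{(r)})\in\bar T^k$ put $\psi_{\mathbf t}=t^{(k)}\phi_{z_k}\cdots t^{(1)}\phi_{z_1}$. Then $\psi_{\mathbf t}(u)=\pi(u)$ implies $u=1$.*

Consider the endomorphism
$$\Theta(u,\mathbf t)=(\psi_{\mathbf t}(u)^{-1}\pi(u),\ \mathbf t)$$
of the affine space $U\times\bar T^k$. Let $\Omega$ be the open set on which all coordinates of $\mathbf t$ are nonzero. By 2.3(a) and 2.1(b), $\Theta$ is injective on $\Omega$.

We have $\Theta(u,0)=(\pi(u),0)$, so the Jacobian of $\Theta$ is nonzero at $\mathbf t=0$. Thus $\Theta$ is separable, hence birational. By Zariski's main theorem it is an open immersion on $\Omega$.

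The Jacobian therefore has no zero on $\Omega$, so it is a scalar multiple of a monomial in $\mathbf t$. Being nonzero at $\mathbf t=0$, it is constant. Hence $\Theta$ is étale and birational, and so it is injective everywhere. Since $\Theta(1,\mathbf t)=(1,\mathbf t)$, (a) follows.

**4.6.** We prove **0.4 in case (ii)**. By 4.2(a) we may assume $\beta\neq1$. We may compute in $GL_N$, with $U$ the group of upper unitriangular matrices and $I=[1,N-1]$. For $J\subset I$ put $u_J=1+\sum_{i\in J}E_{i,i+1}$. We show:

(a) *If $J\xrightarrow{w}J'$ is a step with $|J'|=|J|$, then $t(\phi_z(u_J))=u_{J'}$ for some $z\in Z(\hat w)$ and $t\in\bar T$.*

Here $\mathcal L(w)=\{h\}$, and $\mathcal R(w)=\{h'\}$ is also a singleton. Such a permutation exchanges two adjacent intervals. More precisely, there are $a<h<c$ such that $w^{-1}$ moves $A'=[h+1,c]$ in front of $A=[a+1,h]$, is increasing on each of them, and fixes all other indices. We have $h'=a+c-h$ and $[a+1,c-1]\subset J\cup\{h\}$. The group $U^w$ consists of the matrices $1+M$ with $M$ supported on $A\times A'$.

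Let $u_A,u_{A'}$ be the diagonal blocks of $u_J$ on $A,A'$. They are Jordan blocks, so the upper right entries of their inverses are $\pm1$. Put
$$M=u_A^{-1}E_{h,h+1},\qquad M'=E_{h,h+1}u_{A'}^{-1}.$$
Multiplying out, we find
$$n:=(1-M')\,u_J\,(1+M)=u_J\pm E_{a,h+1}\pm E_{h,c+1}.$$
Here the second term is present only if $a\in J$, and the third only if $c\in J$. The $A\times A'$ block of $n$ is zero. Hence for $z=(1+M)\dot w$ we have $\phi_z(u_J)=\dot w^{-1}n\dot w$.

This conjugation moves the positions
$$(a,h+1),\quad(h,c+1),\quad(a,a+1),\quad(c,c+1)$$
to
$$(a,a+1),\quad(c,c+1),\quad(a,h'+1),\quad(h',c+1)$$
respectively. It moves the other nonzero entries of $n-1$ to the positions $(j,j+1)$ with $j\in J'-\{a,c\}$.

Take $t_{h'}=0$. This removes the entries at $(a,h'+1)$ and $(h',c+1)$. The other $t_j$ can be chosen to make the remaining entries equal to $1$. This proves (a).

By 1.4(c) there is a chain for $\beta$ from some $J\ne\emptyset$ to itself. The cardinality is constant along it, so (a) applies to every step. Since $\bullet=1$, the automorphism $\pi$ acts on $U$ as an element of $(\mathbf k^*)^I$, which can be absorbed in the last $t$. We obtain $\psi_{\mathbf t}(u_J)=\pi(u_J)$ with $u_J\ne1$. By 4.5(a), $\Xi_\beta$ is not injective. This completes the proof of Theorem 0.4.

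## 5. Two examples

**5.1.** We prove Theorem 0.6. The permutation $w^{-1}$ sends $1,\dots,7$ to $3,6,4,5,7,1,2$. It is a $7$-cycle of length $12$. All representatives of $w$ are $T$-conjugate, so we may take $\dot w$ to be the permutation matrix.

Let $R\subset U$ be the normal subgroup supported on $[1,5]\times[6,7]$. The elements of $U^w\dot w$ are
$$z=r\,(1+xE_{23}+yE_{24})\,\dot w,\qquad r\in R.$$
For $u\in U$, let $x',y'$ be the corresponding coordinates of $u\cdot z$, and put $\phi=\phi_z(u)$. The element $\phi$ depends only on $u$ modulo $R$. Direct multiplication gives
$$x'=x+u_{23},\qquad y'=y+u_{24}-x'u_{34},$$
$$\phi_{12}=u_{67},\quad\phi_{34}=u_{13}+xu_{12},\quad\phi_{35}=u_{14}+yu_{12},\quad\phi_{45}=u_{34},$$
$$\phi_{67}=u_{25}-x'u_{35}-y'u_{45}.$$
The other off-diagonal entries of $\phi$ in the upper left $5\times5$ block are zero.

Put $U'=\ker\chi_6$ and $S=U^w\dot wU_6$. We show:

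(a) *The map $U'\times S\to U\dot wU$, $(u,\xi)\mapsto u*\xi$, is an isomorphism.*

For $v_0\in U$, we have $u*(zv_0)\in S$ if and only if $u$ and $\phi_z(u)v_0$ agree outside the position $(6,7)$. Let $u\in U'$, so that $\phi_{12}=0$. Inside the $5\times5$ block, rows $1$ and $2$ of $u$ must be those of $v_0$. They determine $\phi_{34}$ and $\phi_{35}$, hence row $3$ of the block. This determines $\phi_{45}$, hence row $4$. Now $u$ is known modulo $R$, so $\phi$ is known, and hence so is $u$. The solution is unique and polynomial in $(z,v_0)$, which proves (a).

Thus $U/U'=\mathbf k$ acts on $S$, which has coordinates $(r,x,y,v)$, where $\xi=z\,x_6(v)$. The element $a\in\mathbf k$ acts on $\xi$ through the unique $u$ with $u_{67}=a$ and $u*\xi\in S$. The formulas above give $u_{12}=a$, $u_{34}=u_{45}=ax$ and $u_{35}=ay$; the other off-diagonal entries of the $5\times5$ block are zero. The new value of $v$ is $\phi_{67}+v-a$. Hence the action on $(x,y,v)$ is
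$$a:(x,y,v)\mapsto\bigl(x,\ y-ax^2,\ v-a(1+2xy)+a^2x^3\bigr).\tag{b}$$

For $a=1$, the point $(1,0,0)$ goes to $(1,-1,0)$. So two distinct elements of $U^w\dot w$ are $U$-conjugate, in every characteristic, and $\Xi_{\hat w}$ is not injective. Their inverses are two conjugate points of the slice in [M, Example 1.16].

On the other hand, (b) can be straightened by a change of variables of the type of Nagata's automorphism [N]. Put
$$f=y+xy^2-x^2v,\qquad g=(f-xf^2-y)/x^2.$$
Both are polynomials in $x,y,v$. Under (b), $f$ is invariant and $g\mapsto g+a$. Conversely,
$$y=f-xf^2-x^2g,\qquad v=(y+xy^2-f)/x^2$$
are polynomials in $x,f,g$. So $S_0=\{g=0\}\subset S$ is isomorphic to $R\times\mathbf k^2=\mathbf k^{12}$, and the action map $\mathbf k\times S_0\to S$ is an isomorphism.

Together with (a), this shows that $U\times S_0\to U\dot wU$ is an isomorphism. Hence $\tilde{\mathfrak B}_w\cong G\times\mathbf k^{12}$, and Theorem 0.6 is proved.

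Since $\tilde{\mathfrak B}_w\to\mathfrak B_w$ is finite and surjective, $\mathfrak B_w$ is affine as well, and its isotropy groups contain no unipotent element $\neq1$.

**5.2.** Let $G=Sp_4$, let $q$ be arbitrary, and let $\beta$ be the braid defined by the chain
$$\{1\}\xrightarrow{s_2s_1s_2}\{1\}\xrightarrow{s_2s_1}\{2\}\xrightarrow{s_1s_2s_1}\{2\}\xrightarrow{s_1s_2}\{1\}.$$
By 1.2(b), $\hat s_1$ is not a right divisor of any $\beta^{(n)}$. So $\beta$ is not full.

Suppose that $u\in U$ fixes an element $\xi_1\xi_2\xi_3\cdots$ of $H(\beta^{(n)})$, factored according to the steps of the chain. As in 2.2, $u$ lies in $U\cap\xi_1U\xi_1^{-1}$, which is conjugate to $U_1$. Also, a conjugate of $u$ lies in $U\cap\xi_3U\xi_3^{-1}$, which is conjugate to $U_2$.

Nontrivial short and long root elements of $Sp_4$ are not conjugate, since $u-1$ has rank $2$ for the former and rank $1$ for the latter. Hence $u=1$. The action on $\tilde{\mathbf X}_{\beta^{(n)}}$ is therefore free for every $n$, and the simply laced hypothesis in 0.5(b) cannot be dropped.
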